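\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsthm,enumitem,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem*{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}

\def\famF{\mathcal{F}}
\def\famG{\mathcal{G}}
\def\famH{\mathcal{H}}
\def\famD{\mathcal{D}}
\def\famK{\mathcal{K}}
\def\famL{\mathcal{L}}
\def\famM{\mathcal{M}}
\def\famR{\mathcal{R}}
\def\famS{\mathcal{S}}
\def\setR{\mathbb{R}}
\let\leq\leqslant
\let\geq\geqslant
\let\setminus\smallsetminus

\title{A short proof that outerstring graphs are $\chi$-bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rok and Walczak proved that outerstring graphs with clique number $\omega$ have chromatic number $2^{O(2^{\omega(\omega-1)/2})}$.
We give a short self-contained proof of their theorem, which also improves the bound to $2^{O(2^\omega\log\omega)}$.
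One topological lemma attaches an interval to each curve of a subfamily with large chromatic number.
The rest is a pigeonhole argument on these intervals.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Overview}

By a \emph{curve} we mean a simple arc in the plane, endpoints included.
A curve is \emph{grounded} if one of its endpoints is on the horizontal axis and all its other points are above that axis.
An \emph{outerstring graph} has finitely many grounded curves as vertices, two of them being adjacent when they \emph{meet}, that is, have a common point.
As usual, $\chi$ and $\omega$ stand for the chromatic number and the clique number, and a class of graphs is \emph{$\chi$-bounded} if $\chi$ is bounded on it by a function of $\omega$.

Rok and Walczak \cite{RW19} showed that outerstring graphs satisfy $\chi=2^{O(2^{\omega(\omega-1)/2})}$.
We give a simpler proof of this result, in the following stronger form.

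\begin{mainthm}
Outerstring graphs with clique number\/ $\omega$ have chromatic number\/ $2^{O(2^\omega\log\omega)}$.
\end{mainthm}

The only results used without proof are Dilworth's theorem and a standard consequence of the Jordan curve theorem.

\subsection*{Coloring grounded curves}

Gyárfás \cite{Gya85} established $\chi$-boundedness for circle graphs.
McGuinness \cite{McG96,McG00}, Suk \cite{Suk14}, and Lasoń, Micek, Pawlik, and Walczak \cite{LMPW14} treated other grounded families, always restricting the shapes or the way in which they intersect, until Rok and Walczak removed all such restrictions.
Polynomial bounds are now known for circle graphs \cite{DM21} and grounded L-graphs \cite{DKMW23}.
For outerstring graphs, we know of no earlier improvement on the bound of \cite{RW19}, and there are examples with $\chi=\binom{\omega+1}{2}$ \cite{KW17}.
Without grounding, $\chi$-boundedness fails even for segments \cite{PKK+14}.

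The qualitative statement also follows from more general theorems with much longer proofs.
Outerstring graphs contain no induced long thetas (see \cite[Lemma 5.6]{CFH+}), so the results of Chudnovsky, Scott, and Seymour \cite{CSS21} on string graphs or of Scott and Seymour \cite{SS20} on banana trees apply; see also Abrishami et~al.\ \cite{ABD+26}.
Briański, Davies, and Walczak have announced a generalization to ordered graphs with an excluded induced matching (see \cite{Tom26}); we have not seen its proof.

\subsection*{Old and new ingredients}

We keep the frame of \cite{RW19}: induction on the clique number, and nested subfamilies obtained from distance levels and Dilworth's theorem.
The use of distance levels goes back to Gyárfás \cite{Gya85}.
Cutting a curve at its first contact with the previous level, and the fact that disjoint curves leaving a region are crossed consecutively, are also ideas from \cite{RW19}.
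We borrow the term \emph{pillar} for an auxiliary separating set from \cite{DKMW23,DM21}.
Preparing many covers of one set and then discarding most of them is in the spirit of the multicovers of \cite{CSS21}.

The proof in \cite{RW19} distinguishes whether the neighbors in the previous level are grounded among the curves to be colored or outside them.
It finds a clique by means of bracket systems in the latter case, and by means of skeletons and tree-configurations in the former.
Two changes let us dispense with this distinction and with these structures.
First, our pillars combine a piece of a curve with a piece of its neighbor, so it does not matter where the neighbor is grounded.
Second, we delete in advance the curves that meet too few pillars, after which a clique can be grown one curve at a time.
The deletion has only an additive cost, which explains the better bound.

\section{Preliminaries}

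All sets that we consider lie in the closed upper half-plane.
Its boundary is the \emph{baseline}, which we identify with $\setR$.
The endpoint of a grounded curve $c$ on the baseline is its \emph{basepoint} $b(c)$.
A \emph{family} is a finite set of grounded curves with distinct basepoints.
Every outerstring graph is represented by a family: lower the baseline by one unit and prolong the curves to distinct points on it, by segments so close to vertical that two of them meet only if they start at the same point.
Graph terms applied to a family refer to its intersection graph.
For a family $\famF$ and an interval $J\subseteq\setR$, we write $\famF[J]=\{c\in\famF\colon b(c)\in J\}$.

We need the following consequence of the Jordan curve theorem.
\begin{itemize}
\item[$(\ast)$] If $a_1<a_2<a_3<a_4$ are points of the baseline, then every path-connected set containing $a_1$ and $a_3$ meets every path-connected set containing $a_2$ and $a_4$.
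\end{itemize}
Dilworth's theorem \cite{Dil50} says that a finite partial order with no antichain of size $k+1$ is a union of $k$ chains.
Together they give our first lemma, a version of the fact that curves joining two parallel lines have a perfect intersection graph \cite{GRU83}; compare \cite[Lemma~3]{RW19}.

\begin{lemma}
\label{lem:disjoint}
Let\/ $a_0<a_1<\cdots<a_n$ be points of the baseline, and let\/ $E$ be a set containing\/ $a_0$.
For\/ $1\leq i\leq n$, let\/ $X_i$ be a set containing\/ $a_i$ and disjoint from\/ $E$ such that\/ $X_i$ and\/ $X_i\cup E$ are path-connected.
If no\/ $k+1$ of the sets\/ $X_i$ pairwise meet, then these sets can be split into\/ $k$ classes of pairwise disjoint sets.
\end{lemma}

\begin{proof}
If $h<i<j$ and $X_h$ meets $X_j$, then by $(\ast)$ the set $X_h\cup X_j$ meets $X_i\cup E$, and hence it meets $X_i$.
So the relation ``$i<j$ and $X_i\cap X_j=\emptyset$'' is transitive.
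Apply Dilworth's theorem to it.
\end{proof}

The second lemma is an additive form of the block argument of McGuinness \cite{McG96}.

\begin{lemma}
\label{lem:blocks}
Let\/ $\famF$ be a family and\/ $\alpha\geq 0$ an integer.
If\/ $\chi(\famF[J])\leq\alpha$ for every interval\/ $J$ whose ends are the basepoints of two curves in\/ $\famF$ that meet, then\/ $\chi(\famF)\leq 2\alpha+2$.
\end{lemma}

\begin{proof}
Going through the basepoints from left to right, cut $\famF$ into blocks, closing each block as soon as its chromatic number reaches $\alpha+1$.
Two curves that meet cannot have a whole block between them.
So one palette of $\alpha+1$ colors serves all odd blocks, and another serves all even blocks.
\end{proof}

\section{Proof}

\subsection*{Setup}

Fix integers $k\geq 2$ and $\xi\geq 1$, and put
\[
m=2^{k+1},\qquad\beta=3^{k+2}m\xi.
\]
Slightly modifying a definition from \cite{RW19}, we call $\famF$ a \emph{$\xi$-family} if for each $c\in\famF$, the curves in $\famF$ that meet $c$, including $c$ itself, can be properly colored with $\xi$ colors.

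\begin{lemma}
\label{lem:main}
If\/ $\famF$ is a\/ $\xi$-family and\/ $\omega(\famF)\leq k$, then\/ $\chi(\famF)\leq 5m\beta(4k^2)^m$.
\end{lemma}

The theorem follows by induction on $k$.
Families with clique number at most $1$ need at most $f(1)=1$ color.
If $f(k-1)$ colors suffice for clique number at most $k-1$, then every family with clique number at most $k$ is a $\xi$-family for $\xi=f(k-1)+1$.
By Lemma~\ref{lem:main}, its chromatic number is at most
\[
f(k)=5\cdot 3^{k+2}\cdot 4^{k+1}\cdot(4k^2)^{2^{k+1}}\bigl(f(k-1)+1\bigr).
\]
Thus $\log f(k)=\log f(k-1)+O(2^k\log k)$, and summing gives $f(k)=2^{O(2^k\log k)}$.

We prove Lemma~\ref{lem:main} in three steps.
We find a \emph{layer} with large chromatic number (Lemma~\ref{lem:layer}), nest $m$ layers to form a \emph{tower} (Lemma~\ref{lem:tower}), and find a clique of size $k+1$ in the tower (Lemma~\ref{lem:clique}).
Only the first step involves the topology of the plane.

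\subsection*{Layers}

A \emph{layer} in a family $\famF$ is a triple $(\famG,p,I)$, where $\famG\subseteq\famF$ and every $x\in\famG$ is assigned a \emph{parent} $p(x)\in\famF$ that meets $x$ and an interval $I(x)\subseteq\setR$ that contains $b(x)$, so that for all $x,y\in\famG$:
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} if $x$ meets $y$, then $I(x)$ meets $I(y)$;
\item\label{L2} if $b(y)\in I(x)$, then $x$ meets $y$ or $p(y)$.
\end{enumerate}

\begin{lemma}
\label{lem:layer}
Every family\/ $\famF$ with\/ $2\leq\omega(\famF)\leq k$ has a layer\/ $(\famG,p,I)$ with\/ $\chi(\famG)\geq\chi(\famF)/(2k^2)$.
\end{lemma}

\begin{proof}
By passing to a component, we may assume that $\famF$ is connected.
Let $a_0$ be the leftmost basepoint, and let $\famD_i$ consist of the curves at distance $i$ from the curve grounded at $a_0$.
Curves that meet lie in equal or consecutive levels, so $\chi(\famD_d)\geq\chi(\famF)/2$ for some $d$.
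As $\chi(\famD_0)=1\leq\chi(\famD_1)$, we can take $d\geq 1$.
Let $E$ be the union of $\{a_0\}$ and all curves in the levels $\famD_i$ with $i\leq d-2$.
This set meets every curve in $\famD_{d-1}$ and no curve in $\famD_d$.
Let $E'$ be the union of $E$ and all curves in $\famD_{d-1}$.
Both $E$ and $E'$ are compact and path-connected.

Follow a curve $c\in\famD_d$ from its basepoint to its first point $q$ in $E'$; note that $q\neq b(c)$ and $q\notin E$.
Define the following (see Figure~\ref{fig:pillars}):
\begin{itemize}
\item the \emph{stem} $c^\circ$ is the part of $c$ strictly before $q$;
\item the parent $p(c)$ is a curve in $\famD_{d-1}$ passing through $q$;
\item the \emph{branch} $s(c)$ is the component of $p(c)\setminus E$ containing $q$;
\item the \emph{pillar} of $c$ is $P(c)=c^\circ\cup s(c)$.
\end{itemize}
The stem avoids $E'$, and the sets $c^\circ$ and $c^\circ\cup E'$ are path-connected.
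The pillar avoids $E$, and the sets $P(c)$ and $P(c)\cup E$ are path-connected, because the closure of $s(c)$ is a subarc of $p(c)$ with an endpoint in $E$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.9,rounded corners=6pt]
  \draw (-0.6,0)--(9.6,0);
  \draw[line width=3pt,black!30] (0,0)--(0,3)--(9,3);
  \draw[red,dashed] (1,0)--(1,3.6)--(4,3.6)--(4,3);
  \draw[red,very thick] (4,3)--(4,1.4)--(6,1.4);
  \draw[red,very thick] (8,0)--(8,3);
  \draw[red,dashed] (8,3)--(8,3.7);
  \draw[very thick] (2.8,0)--(2.8,2.2)--(4,2.2);
  \draw[dashed] (4,2.2)--(5.9,2.2);
  \draw[very thick] (5.2,0)--(5.2,1.4);
  \draw[dashed] (5.2,1.4)--(5.2,2.6);
  \draw[very thick] (7,0)--(7,1)--(8,1);
  \draw[dashed] (8,1)--(8.9,1);
  \node[below] at (0,0) {$a_0$};
  \node[below] at (2.8,0) {$c_1$};
  \node[below] at (5.2,0) {$c_2$};
  \node[below] at (7,0) {$c_3$};
  \node[right] at (9,3) {$E$};
\end{tikzpicture}
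\caption{Three curves (black) and their parents (red), with stems and branches drawn solid.
The pillars $P(c_1)$ and $P(c_2)$ share their branch.}
\label{fig:pillars}
\end{figure}

Lemma~\ref{lem:disjoint}, applied to $E'$ and the stems, yields a subfamily $\famH\subseteq\famD_d$ with pairwise disjoint stems and with $\chi(\famH)\geq\chi(\famD_d)/k$.
All branches lie in $E'$, so
\begin{equation}
\label{eq:pillars}
P(c)\cap P(c')=s(c)\cap s(c')\qquad\text{for distinct }c,c'\in\famH.
\end{equation}
For each branch in $\{s(c)\colon c\in\famH\}$, select one pillar $P(c)$ with $c\in\famH$ having that branch.
Distinct branches of one parent are disjoint, so by \eqref{eq:pillars}, any $k+1$ selected pillars that pairwise meet would give $k+1$ distinct parents forming a clique.
Hence Lemma~\ref{lem:disjoint} applies to $E$ and the selected pillars, and it splits the branches into $k$ classes of pairwise disjoint branches.
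Sorting the curves in $\famH$ by the class of their branch, we obtain $\famG\subseteq\famH$ with $\chi(\famG)\geq\chi(\famF)/(2k^2)$ in which any two curves have equal or disjoint branches.

For $x\in\famG$, let $I(x)$ be the component containing $b(x)$ of the open set
\[
\setR\setminus\{b(c)\colon c\in\famG\text{ and }x\cap P(c)=\emptyset\}.
\]
Property \ref{L2} holds because $P(y)\subseteq y\cup p(y)$.
Suppose that \ref{L1} fails for $x$ and $y$, where $b(x)<b(y)$.
The right end of $I(x)$ and the left end of $I(y)$ are then the basepoints of curves $c,c'\in\famG$ with
\[
a_0<b(x)<b(c)\leq b(c')<b(y),\qquad x\cap P(c)=\emptyset,\qquad y\cap P(c')=\emptyset.
\]
By $(\ast)$, the set $x\cup y$ meets $P(c')\cup E$, which forces $x$ to meet $P(c')$.
So $c\neq c'$, and $x$ meets the set $Q=P(c')\setminus P(c)$.
By \eqref{eq:pillars} and the choice of $\famG$, the set $Q$ is either the stem or the whole pillar of $c'$.
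Therefore $x\cup Q$ is path-connected and contains $b(x)$ and $b(c')$.
But it is disjoint from $P(c)\cup E$, which contains $a_0$ and $b(c)$.
This contradicts $(\ast)$.
\end{proof}

\subsection*{Towers}

A \emph{tower} in a family $\famF$ consists of families $\famF=\famF_0\supseteq\famF_1\supseteq\cdots\supseteq\famF_m$ and, for $1\leq j\leq m$, a layer $(\famF_j,p_j,I_j)$ in $\famF_{j-1}$, such that $\chi(\famF_m)>\beta$ and
\begin{equation}
\label{eq:wide}
\chi\bigl(\famF_{j-1}[I_i(u)]\bigr)>\beta\qquad\text{whenever }1\leq i<j\leq m\text{ and }u\in p_j(\famF_j).
\end{equation}
Here $I_i(u)$ is defined because $u\in\famF_{j-1}\subseteq\famF_i$.
Informally, \eqref{eq:wide} says that every parent has a wide interval in each earlier layer.

\begin{lemma}
\label{lem:tower}
Every family\/ $\famF$ with\/ $\omega(\famF)\leq k$ and\/ $\chi(\famF)>5m\beta(4k^2)^m$ has a tower.
\end{lemma}

\begin{proof}
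Let $\alpha_j=5m\beta(4k^2)^{m-j}$.
We construct the layers in order, keeping $\chi(\famF_j)>\alpha_j$.
Suppose that the first $j-1$ of them are ready, where $1\leq j\leq m$.
For $1\leq i<j$, let
\[
\famS_i=\bigl\{x\in\famF_{j-1}\colon\chi\bigl(\famF_{j-1}[I_i(x)]\bigr)\leq\beta\bigr\}.
\]
If $x,y\in\famS_i$ meet, then by \ref{L1} the interval $J$ between their basepoints is covered by $I_i(x)$ and $I_i(y)$, so $\chi(\famS_i[J])\leq 2\beta$.
Lemma~\ref{lem:blocks} gives $\chi(\famS_i)\leq 4\beta+2\leq 5\beta$.
Hence the family $\famF'=\famF_{j-1}\setminus(\famS_1\cup\cdots\cup\famS_{j-1})$ satisfies
\[
\chi(\famF')>\alpha_{j-1}-5m\beta\geq\alpha_{j-1}/2=2k^2\alpha_j.
\]
By Lemma~\ref{lem:layer}, it has a layer $(\famF_j,p_j,I_j)$ with $\chi(\famF_j)>\alpha_j$.
The parents in this layer belong to $\famF'$, so they satisfy \eqref{eq:wide}.
At the end, $\chi(\famF_m)>\alpha_m>\beta$.
\end{proof}

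\begin{lemma}
\label{lem:clique}
Every\/ $\xi$-family with a tower contains a clique of size\/ $k+1$.
\end{lemma}

\begin{proof}
For $t=0,\ldots,k+1$, we find a clique $\famK$ of size $t$, a set $A\subseteq\{1,\ldots,m\}$ of size $m/2^t$, and an interval $J$ such that every $i\in A$ satisfies
\begin{equation}
\label{eq:invariant}
\famK\subseteq\famF_i,\qquad J\subseteq I_i(x)\text{ for all }x\in\famK,\qquad\chi(\famF_i[J])>\beta/3^t.
\end{equation}
For $t=0$, take $\famK=\emptyset$, $A=\{1,\ldots,m\}$, and $J=\setR$.
Now let $\famK$, $A$, and $J$ be given for some $t\leq k$.
Put $j=\max A$ and $\gamma=\beta/3^{t+1}$, so that $\gamma$ is an integer and $\gamma\geq 3m\xi$.

We first extend the clique.
Order $\famF_j[J]$ by basepoints, and let $\famL$ and $\famR$ be its shortest initial and final segments with chromatic number $\gamma+1$.
Let $\ell$ be the last curve of $\famL$ and $r$ the first curve of $\famR$.
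Since $\chi(\famF_j[J])\geq 3\gamma+1$ and $m\geq k+4$, the middle part $\famM=\famF_j[J]\setminus(\famL\cup\famR)$ satisfies
\[
\chi(\famM)\geq\gamma-1>(2m+k+2)\xi.
\]
By the definition of a $\xi$-family, some $c\in\famM$ therefore meets none of the at most $2m+k+2$ curves in
\[
\famK\cup\{\ell,r\}\cup\{p_i(\ell),p_i(r)\colon i\in A\}.
\]
Note that $b(\ell)<b(c)<b(r)$.
Let $u=p_j(c)$.
Every $x\in\famK$ has $b(c)\in J\subseteq I_j(x)$ and avoids $c$, so it meets $u$ by \ref{L2}.
Also $u\notin\famK$, as $u$ meets $c$.
Thus $\famK'=\famK\cup\{u\}$ is a clique of size $t+1$ in $\famF_{j-1}$.

Next, we shrink $J$ and $A$.
Let $z$ be the point of $[b(\ell),b(r)]$ nearest to $b(u)$.
Let $J^-$ and $J^+$ be the shortest closed intervals with right end $z$ and with left end $z$, respectively, such that $\chi(\famF_{j-1}[J^\pm])>\gamma$.
The families $\famL$ and $\famR$ show that these intervals exist and lie in $J$.

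Consider any $i\in A\setminus\{j\}$; the curves $c$, $u$, $\ell$, and $r$ all belong to $\famF_i$.
By \ref{L2} and the choice of $c$, the interval $I_i(c)$ contains neither $b(\ell)$ nor $b(r)$, so it lies between them.
By \ref{L1}, the interval $I_i(u)$ meets $I_i(c)$.
It thus contains both $b(u)$ and a point of $[b(\ell),b(r)]$, and hence it contains $z$.
By \eqref{eq:wide}, we have $\chi(\famF_{j-1}[I_i(u)])>\beta>2\gamma$.
So the curves of $\famF_{j-1}$ grounded in $I_i(u)\cap(-\infty,z]$ or those grounded in $I_i(u)\cap[z,\infty)$ have chromatic number greater than $\gamma$.
By the minimality of $J^-$ and $J^+$, the interval $I_i(u)$ contains one of them.

Since $|A|$ is even, one interval $J'\in\{J^-,J^+\}$ lies in $I_i(u)$ for all $i$ in some set $A'\subseteq A\setminus\{j\}$ of size $|A|/2$.
We have $J'\subseteq J$, and $\famF_{j-1}\subseteq\famF_i$ for all $i\in A'$.
Therefore $\famK'$, $A'$, and $J'$ satisfy \eqref{eq:invariant} for $t+1$.
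\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
If $\chi(\famF)>5m\beta(4k^2)^m$, then $\famF$ has a tower by Lemma~\ref{lem:tower}, and Lemma~\ref{lem:clique} gives $\omega(\famF)\geq k+1$, a contradiction.
\end{proof}

\end{document}
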